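# The freedom theorem over right-orderable quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasnikov's freedom theorem says when a Magnus subgroup of a free group $F$ survives one relator modulo every term of a polynilpotent series of a normal subgroup $N$. It assumes that $N$ is verbal and $F/N$ is orderable. We give a necessary and sufficient condition for every $N$ with $F/N$ right-orderable. It also covers free products and a larger class of varieties. We determine exactly for which such $N$ Krasnikov's conjugacy criterion remains valid. For free Lie algebras we remove all hypotheses on the ideal $N$. We also extend the theorem on several relators to all orderable quotients.

## 1. Introduction

Let $F=\ast_{j\in J}F_j$, and let $N$ be a normal subgroup such that each $F_j$ is infinite cyclic or meets $N$ trivially. For example, $N$ may be any normal subgroup of a free group. For $I\subseteq J$ put
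$$H=\ast_{j\in I}F_j,\qquad G=F/N,\qquad A=HN/N,\qquad P=H\cap N .$$
By Kurosh's theorem, $N$ is free and $P$ is a free factor of $N$.

Positive integers $m_1,m_2,\dots$ define the polynilpotent series
$$N_{11}=N,\qquad N_{kl}=\gamma_lN_{k1}\quad(1\le l\le m_k+1),\qquad N_{k+1,1}=N_{k,m_k+1}.$$
For a normal subgroup $R$ of $F$ contained in $N$, a freedom theorem asserts that
$$H\cap RN_{kl}=H\cap N_{kl}\quad\text{for all }k,l. \tag{F}$$

### Known results

Let $R$ be the normal closure of $r\in\gamma_iN\setminus\gamma_{i+1}N$, where $i\le m_1$. The *conjugacy criterion* is the following analogue of Magnus's Freiheitssatz:

> (F) holds if and only if $r$ is not conjugate modulo $\gamma_{i+1}N$ to an element of $H$.

Theorems of this form were proved by Romanovskii [R1] for soluble and nilpotent varieties, by Yabanzhi [Y] for $\mathfrak N_c\mathfrak A$, and by Kolmakov [Ko] for polynilpotent varieties. The most general versions I know are Krasnikov's. With $n>2$ factors and $H$ omitting one of them, he proves the criterion in these cases:

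* $F$ is free, $N$ is verbal and $G$ is orderable [K1, K2].
* All $F_j\cap N$ are trivial, $G$ is orderable, and $N$ is invariant under the endomorphisms that kill some factors and fix the others [K3].

In both cases $A$ is a retract of an orderable group, and the proofs use this.

For free Lie algebras he proves the analogous theorem when the ideal $N$ is fully invariant [K1, K4], extending a theorem of Talapov.

For $m$ relators, following Romanovskii [R2], he finds $I$ with $|I|\ge n-m$ satisfying (F). Here $G$ must be soluble and right-orderable, and $N$ must satisfy the invariance conditions above [K2, K3]. His versions for free sums of Lie algebras and for pro-$p$ groups [K5, K6] concern settings not treated here.

### New results

For a group $X$ write $\operatorname{gr}X=\bigoplus_l(\gamma_lX/\gamma_{l+1}X)\otimes\mathbb Q$. Then $\operatorname{gr}N$ is a free Lie algebra, $G$ acts on it on the right, and $\operatorname{gr}P$ is a subalgebra.

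**Theorem 1.** *Let $G$ be right-orderable. Let $R$ be the normal closure of $r\in\gamma_iN\setminus\gamma_{i+1}N$, let $\bar r\in\operatorname{gr}_iN$ be the class of $r$, and put*
$$W=\bar r\,\mathbb QG\cap\operatorname{gr}_iP .$$

*(a) The kernel of $\operatorname{gr}P\to\operatorname{gr}(N/R)$ is the ideal of $\operatorname{gr}P$ generated by $W$.*

*(b) The following are equivalent:*

1. $W=0$;
2. $H\cap R\gamma_{i+1}N=H\cap\gamma_{i+1}N$;
3. *$H\cap R\,\mathfrak V(\gamma_{c+1}N)=H\cap\mathfrak V(\gamma_{c+1}N)$ for every $c\ge i$ and every variety $\mathfrak V$ generated by torsion-free nilpotent groups.*

Here $\mathfrak V(X)$ is the verbal subgroup, and the trivial variety is allowed. Free polynilpotent groups are residually torsion-free nilpotent [Gr, Sh], so polynilpotent varieties are allowed too. Hence, for $i\le m_1$, **(F) holds if and only if $W=0$**. Part (a) also describes the relations that appear in $\operatorname{gr}P$ when freedom fails.

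Call $A$ *factor-closed* in $G$ if, whenever $u,z\in\mathbb QG$ and $0\ne uz\in\mathbb QA$, the support of $u$ lies in one coset $Ag$.

**Theorem 2.** *Let $G$ be right-orderable and $P\neq1$. The conjugacy criterion is valid for all relators if and only if $A$ is factor-closed in $G$. This holds whenever $A\backslash G$ has a $G$-invariant total order, and in particular when:*

1. *$G$ is orderable and $A$ is a retract;*
2. *$A$ is normal and $G/A$ is right-orderable;*
3. *$G$ is torsion-free nilpotent and $A$ is isolated.*

*It fails whenever $A$ is not isolated.*

If $P=1$, the criterion is trivially valid. Case 1 contains the one-relator group theorems of [K1, K2, K3].

Section 5 gives two examples, both with $N$ verbal. The first shows that the conjugacy criterion can fail for right-orderable $G$, so a different condition such as $W=0$ is needed. The second shows that Theorem 1 is false without a hypothesis on $G$. I do not know whether torsion-freeness of $G$ suffices.

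**Theorem 3.** *Let $F$ be a free Lie algebra over any field, $H$ the subalgebra generated by part of a basis, and $N$ an arbitrary ideal. Let $R$ be the ideal generated by $r\in\gamma_iN\setminus\gamma_{i+1}N$. Then $r\notin H+\gamma_{i+1}N$ if and only if*
$$H\cap\bigl(R+\mathfrak V(\gamma_{c+1}N)\bigr)=H\cap\mathfrak V(\gamma_{c+1}N)$$
*for every $c\ge i$ and every variety $\mathfrak V$ generated by nilpotent algebras.*

A variety with homogeneous verbal ideals is generated by nilpotent algebras. So Theorem 3 covers polynilpotent varieties over any field, and **every** variety $\mathfrak V$ over an infinite field.

**Theorem 4.** *Let $|J|=n$, and let $R$ be the normal closure of $m$ elements of $N$. Suppose that the group $G$ has a soluble right-orderable normal subgroup $G_0$ with $G/G_0$ orderable. Then (F) holds for some $I$ with $|I|\ge n-m$.*

The case $G_0=G$ gives the several-relator theorems of [K2, K3] without their invariance hypotheses. The case $G_0=1$ covers all orderable $G$.

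The use of Fox derivatives and valuations follows Romanovskii and Krasnikov. The main new ingredient is Proposition 9, a factorization result in a skew group ring. It replaces both the retraction onto $A$ and the two-sided order.

## 2. Fox derivatives and leading forms

Everything in this section also applies with $N$ replaced by a smaller normal subgroup of $F$.

Let $d_j:\mathbb QF\to\mathbb QF$ be the linear map with $d_j(uv)=d_j(u)v+\varepsilon(u)d_j(v)$, where $\varepsilon$ is the augmentation, determined as follows. It vanishes on $F_{j'}$ for $j'\ne j$. If $F_j=\langle y_j\rangle$ is infinite cyclic, then $d_j(y_j)=1$. Otherwise $d_j(x)=x-1$ for $x\in F_j$.

Put $d=(d_j)_{j\in J}$. We use the same letter after reducing the values to a quotient of $\mathbb QF$. We write $X^{(J)}$ for finitely supported vectors over $X$, and $X^{(I)}$ for those supported in $I$. For $w,g\in F$,
$$d(w^g)=d(w)g+d(g)(1-w^g). \tag{1}$$

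Put $\mathcal N=\operatorname{gr}N$, $\mathcal P=\operatorname{gr}P$, $M=\mathcal N_1$ and $M_H=\mathcal P_1$. We call the grading *weight*.

**Lemma 5** (Magnus–Shmel'kin embedding). *The map $d$ induces an embedding of right $\mathbb QG$-modules $M\to(\mathbb QG)^{(J)}$, and*
$$d(M)\cap(\mathbb QG)^{(I)}=d(M_H)\,\mathbb QG,\qquad d(M)\cap(\mathbb QA)^{(I)}=d(M_H).$$
*Moreover $M_H\cap M_Hg=0$ for $g\notin A$.*

*Proof.* Write $\Delta_X$ for the augmentation ideal of $\mathbb QX$. We have the standard exact sequence [HS, Ch. VI]
$$0\to M\to\Delta_F\otimes_{\mathbb QF}\mathbb QG=\bigoplus_j\Delta_{F_j}\otimes_{\mathbb QF_j}\mathbb QG\to\mathbb QG .$$
The $j$th summand is $\mathbb QG$ if $F_j$ is infinite cyclic. Otherwise it is $\Delta_{F_j}\mathbb QG$, because $F_j$ embeds in $G$. Under these identifications the first map is $d$.

Tensor the same sequence for $(H,P)$ with the free $\mathbb QA$-module $\mathbb QG$. This gives the first equality. The other assertions follow because $d(M_H)g$ is supported on the coset $Ag$. ∎

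Now let $R\le N$ be the normal closure of elements $r_q$, and fix $c\ge1$. Let $T/R\gamma_{c+1}N$ be the torsion subgroup of the nilpotent group $N/R\gamma_{c+1}N$. Put
$$\Gamma=F/T,\qquad L=\operatorname{gr}(N/T),\qquad U=U(L),\qquad Y=\sum_q d(r_q)\,\mathbb Q\Gamma .$$
For $l\le c$, the class of $v\in\gamma_lN$ vanishes in $L_l$ exactly when a positive power of $v$ lies in $R\gamma_{l+1}N$. Thus $L$ agrees with $\operatorname{gr}(N/R)$ in weights at most $c$, and it is zero in higher weights.

Let $\mathfrak a=\ker(\mathbb Q\Gamma\to\mathbb QG)$ and $S=\bigoplus_k\mathfrak a^k/\mathfrak a^{k+1}$. Quillen's theorem [Q] says that $\bigoplus_k\Delta_X^k/\Delta_X^{k+1}=U(\operatorname{gr}X)$ for every group $X$. Since $\mathfrak a^k=\mathbb Q\Gamma\,\Delta_{N/T}^k$, the ring $S$ is the skew group ring
$$S=\bigoplus_{g\in G}gU,\qquad ug=gu^g .$$
If $G$ is right-orderable, then $S$ is a domain. In that case $\Gamma$ is also right-orderable, so $\mathbb Q\Gamma$ is a domain. The *leading form* of a vector in $(\mathfrak a^k)^{(J)}\setminus(\mathfrak a^{k+1})^{(J)}$ is its class in $S_k^{(J)}$.

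Let $\mathfrak k$ and $L_H$ be the kernel and image of $\mathcal P\to L$. Put $U_H=U(L_H)$ and $S_H=\bigoplus_{a\in A}aU_H$. The free Lie algebra $\mathcal N$ lies in the positive part $M\otimes\mathbb Q\langle M\rangle$ of the tensor algebra. Define
$$\theta:\ \mathcal N\subset M\otimes\mathbb Q\langle M\rangle\longrightarrow M\otimes U\xrightarrow{\,d\otimes1\,}(\mathbb QG)^{(J)}\otimes U=S^{(J)} .$$
The last arrow is injective, and $\theta(\mathcal P)\subseteq S_H^{(I)}$.

**Lemma 6.**

*(a) If $w\in\gamma_lN$, then $d(w)\in(\mathfrak a^{l-1})^{(J)}$, and its class in $S_{l-1}^{(J)}$ is $\theta(\bar w)$.*

*(b) $\theta$ is a map of right $\mathbb QG$-modules.*

*(c) Let $v\in\mathfrak k$. Then $\theta([v,x])=\theta(v)x$ for $x\in\mathcal P$. Also, $\theta(v)=0$ if and only if $v\in[\mathfrak k,\mathfrak k]$.*

*(d) If $v\in\mathfrak k_l$, $l\le c$ and $\theta(v)\ne0$, then $\theta(v)$ is the leading form of an element of $Y$.*

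*(e) If $\mathfrak k_l=0$ for all $l\le c$, then $H\cap T=\gamma_{c+1}P$, and $H\cap R\gamma_lN=\gamma_lP$ for $l\le c+1$.*

*Proof.* (a) Write $w-1=\sum_x(x-1)w_x$, where $x$ runs over a basis of $N$ and $w_x\in\Delta_N^{l-1}$. Then $d(w)=\sum_xd(x)w_x$.

(b) This follows from (a) and (1).

(c) This is the Magnus embedding for Lie algebras, $\mathfrak k/[\mathfrak k,\mathfrak k]\hookrightarrow M_H\otimes U(\mathcal P/\mathfrak k)$ [HS, Ch. VII].

(d) A nonzero multiple of $v$ is the class of an element $uw$ with $u\in\gamma_{l+1}N$ and $w\in R$. Over $\mathbb Q\Gamma$ we have $d(uw)=d(u)+d(w)$. Here $d(u)\in(\mathfrak a^l)^{(J)}$ by (a), and $d(w)\in Y$ by (1).

(e) A counterexample would lie in $\gamma_tP\setminus\gamma_{t+1}P$ for some $t\le c$ and have a positive power in $R\gamma_{t+1}N$. Its class would be a nonzero element of $\mathfrak k_t$. ∎

## 3. A factorization result

In this section $G$ is right-orderable. Hence it also has a left-invariant order, which we fix.

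### Localizing $U$

Let $\deg$ denote the Poincaré–Birkhoff–Witt (PBW) degree on $U$, and let $\sigma(u)\in\operatorname{Sym}L$ be the symbol of $u\neq0$. The map $\sigma$ is multiplicative, and $\operatorname{Sym}L$ is a unique factorization domain. The next lemma is a case of the known lifting of Ore sets from an associated graded ring (compare [Li]). We include a proof.

**Lemma 7.** *$U$ has a division ring of right fractions $D$. For each irreducible $p\in\operatorname{Sym}L$, the set*
$$O_p=\{as^{-1}: a,s\in U,\ s\ne0,\ p\nmid\sigma(s)\}$$
*is a subring of $D$, and $\bigcap_pO_p=U$.*

*Proof.* We claim that for $a,s\in U$ with $s\ne0$, there is $t\in U$ such that $at\in sU$ and $\sigma(t)$ is a power of $\sigma(s)$. Since $L$ is nilpotent, in proving this we may assume that it is finite-dimensional.

Let $\mathfrak r=aU+sU$. The symbols of its elements span an ideal of $\operatorname{Sym}L$, generated by the symbols of finitely many elements $z_q=au_q+sw_q$. By induction on degree, each $x\in\mathfrak r$ has the form $\sum z_qx_q$ with $\deg x_q\le\deg x$. So there is a constant $C$ such that each $x\in\mathfrak r$ satisfies $x\equiv au\pmod{sU}$ for some $u$ with $\deg u\le\deg x+C$.

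Put $n=\deg s$. We have $xs\equiv[x,s]\pmod{sU}$ and $\deg[x,s]\le\deg x+n-1$. Hence $as^k$ is congruent modulo $sU$ to an element of $\mathfrak r$ of degree at most $\deg a+k(n-1)$. For large $k$ we get $as^k\equiv au$ with $\deg u<kn$. Then $t=s^k-u$ proves the claim.

The claim gives the right Ore conditions defining $D$ and $O_p$.

Let $as^{-1}\neq0$ lie in every $O_p$. The fraction $\sigma(a)/\sigma(s)$ depends only on the element $as^{-1}$, so it is a polynomial. Choose $u\in U$ with $\sigma(u)\sigma(s)=\sigma(a)$. Then $as^{-1}-u=(a-us)s^{-1}$ lies in every $O_p$ and has a numerator of smaller degree. By induction, $as^{-1}\in U$. ∎

### Hahn series

Let $\mathcal H$ be the right $D$-space of formal sums $\xi=\sum_{h\in G}h\xi_h$ with $\xi_h\in D$ and well-ordered support. It contains $S$. The ring $S$ acts on it by $D$-linear operators:
$$(gu)\xi=\sum_h gh\,u^h\xi_h .$$

For $0\ne s\in S$ put $\varphi_s(h)=\min(\operatorname{supp}(s)\,h)$. This is a strictly increasing bijection of $G$, with inverse $\rho\mapsto\max(\operatorname{supp}(s)^{-1}\rho)$.

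The *pivot* $\lambda_s(\rho)\in U\setminus\{0\}$ is the coefficient of $\rho$ in $sh$, where $h=\varphi_s^{-1}(\rho)$. If $\xi$ has least term $h\xi_h$, then $sh\xi_h$ and $s\xi$ both have least term $\rho\,\lambda_s(\rho)\xi_h$.

The next lemma is Dubrovin's invertibility theorem [D], with control of the coefficients.

**Lemma 8.** *Let $0\ne s\in S$, and let $X\subseteq G$ be stable under left multiplication by the subgroup generated by $\operatorname{supp}s$. Let $U\subseteq O\subseteq D$ be a ring in which $\lambda_s(\rho)$ is invertible for all $\rho\in X$. Then $s$ acts bijectively on the set of series with support in $X$ and coefficients in $O$.*

*Proof.* Least terms show injectivity.

Given $\eta$ in this set, call $\xi$ in this set a *partial solution* if every point of $\operatorname{supp}(\eta-s\xi)$ exceeds every point of $\varphi_s(\operatorname{supp}\xi)$. Zero is a partial solution. Order partial solutions by the relation "is an initial segment of".

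The union $\xi$ of a chain has well-ordered support and is a partial solution. Indeed, let $h\in\operatorname{supp}\xi$, and choose $\xi'$ in the chain with $h\in\operatorname{supp}\xi'$. Then both $\eta-s\xi'$ and $s(\xi-\xi')$ are supported above $\varphi_s(h)$.

By Zorn's lemma there is a maximal partial solution $\xi$. If $\eta-s\xi$ were nonzero, with least term $\rho x$, then $\xi+\varphi_s^{-1}(\rho)\,\lambda_s(\rho)^{-1}x$ would be a larger one. Hence $s\xi=\eta$. ∎

In particular, every nonzero element of $S$ acts invertibly on $\mathcal H$.

**Proposition 9.** *Suppose that $L_H\cap L_H^g$ vanishes in weights at most $e$ for every $g\in G\setminus A$. Let $f\in S$ be homogeneous of weight $e$, and let $\alpha\in S$ satisfy $0\ne f\alpha\in S_H$. Write $\alpha=\sum_bz_b\,b$, where $b$ runs over a $\mathbb Q$-basis of $U$ and $z_b\in\mathbb QG$. Then every $fz_b$ is supported on $A$.*

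*Proof.* Put $v=f\alpha$. Let $\pi:\mathcal H\to\mathcal H$ delete the terms outside $A$, and consider the $D$-linear operator $E=f^{-1}\pi f$. We show that for $h\in G$ the series $y=E(h)$ has rational coefficients.

Since $f^{-1}=\alpha v^{-1}$ as operators, we have three expressions for $y$:
$$y=f^{-1}\pi(fh)=\alpha v^{-1}\pi(fh)=h-\alpha v^{-1}(1-\pi)(fh). \tag{2}$$

The pivots of $f$ have weight $e$, so their symbols lie in $\operatorname{Sym}(L_{\le e})$. Next, write $v=\sum_{a\in A}av_a$. For $g\in G$, the coefficient of $\rho=ag$ in $vg$ is $v_a^g\in U(L_H^g)=U(L_H^\rho)$. Thus $\sigma(\lambda_v(\rho))\in\operatorname{Sym}(L_H^\rho)$.

For a subspace $V\subseteq L$, every divisor of a nonzero element of $\operatorname{Sym}V$ lies in $\operatorname{Sym}V$. By hypothesis,
$$\operatorname{Sym}(L_{\le e})\cap\operatorname{Sym}(L_H)\cap\operatorname{Sym}(L_H^\rho)=\mathbb Q\qquad(\rho\notin A).$$
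Hence, for each irreducible $p$, at least one of the following holds:

* $p$ divides no $\sigma(\lambda_f(\rho))$ with $\rho\in G$;
* $p$ divides no $\sigma(\lambda_v(\rho))$ with $\rho\in A$;
* $p$ divides no $\sigma(\lambda_v(\rho))$ with $\rho\notin A$.

Apply Lemma 8 with $O=O_p$ and with $(s,X)=(f,G)$, $(v,A)$ or $(v,G\setminus A)$, respectively. The corresponding expression in (2) shows that $y$ has coefficients in $O_p$. By Lemma 7, all coefficients of $y$ lie in $U$.

Let $y_k$ be the series of their weight-$k$ components. Both $f$ and $fy=\pi(fh)$ have weight $e$. So for $k>0$ we have $fy_k=0$, and hence $y_k=0$. Thus $y$ has rational coefficients, as claimed.

Finally, $\pi v=v$ gives $E(\alpha)=\alpha$, that is,
$$\sum_bE(z_b)\,b=\sum_bz_b\,b .$$
Each $E(z_b)$ has rational coefficients, so $E(z_b)=z_b$. This says that $\pi(fz_b)=fz_b$. ∎

## 4. Proof of Theorem 1

Use Section 2 with the single relator $r$ and any $c\ge i$. Since $N/\gamma_iN$ is torsion-free, $T\le\gamma_iN$. So $\mathcal N\to L$ and $\mathbb Q\langle M\rangle\to U$ are bijective in weights below $i$. This has three consequences.

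**(A)** *$\theta$ is injective on $\mathcal N_i$.* In particular, $f=(f_j)=\theta(\bar r)$ is nonzero, and it is the leading form of $d(r)$.

**(B)** *The hypothesis of Proposition 9 holds with $e=i-1$.* Indeed, for $g\notin A$ and $1\le k<i$, Lemma 5 gives $M_H^{\otimes k}\cap(M_Hg)^{\otimes k}=0$.

**(C)** *If $w\in\mathcal N_i$ and $\theta(w)\in(\mathbb QA\otimes U)^{(I)}$, then $w\in\mathcal P$.*

To prove (C), note that $w\in M_H\otimes M^{\otimes(i-1)}$ by Lemma 5. Write $M=M_H\oplus M'$, and let $\delta$ be the projection onto $M'$. Extend $\delta$ to $M\otimes\mathbb Q\langle M\rangle$ by $\delta(x\otimes u)=\delta(x)\circ u$, where $\circ$ is the right adjoint action on $\mathcal N$. For $a,b\in\mathcal N$ we get $\delta(ab-ba)=[\delta a,b]+[a,\delta b]$. So on $\mathcal N$, the map $\delta$ is the derivation that multiplies each Lie monomial by its degree in $M'$. Since $\delta(w)=0$ and the characteristic is zero, $w\in\mathcal P$.

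### Part (a)

Let $\mathfrak w$ be the ideal of $\mathcal P$ generated by $W$. It clearly lies in the kernel. Since $c$ can be arbitrarily large, it suffices to prove $\mathfrak k_l\subseteq\mathfrak w$ for $l\le c$. By induction on $l$, it is enough to show that each $v\in\mathfrak k_l$ lies in $\mathfrak w+[\mathfrak k,\mathfrak k]$.

If $\theta(v)=0$, this is Lemma 6(c). Otherwise, by Lemma 6(d), $\theta(v)$ is the leading form of $d(r)\beta$ for some $\beta\in\mathbb Q\Gamma$. Then $\beta\notin\mathfrak a^l$, so $\beta$ has a leading form $\alpha$. Since $S$ is a domain,
$$f\alpha=\theta(v)\in S_H^{(I)} .$$
In particular $f_j=0$ for $j\notin I$.

Write $\alpha=\sum_bz_b\,b$ and put $w_b=\bar rz_b$. Proposition 9, applied to each nonzero $f_j$, gives
$$\theta(w_b)=fz_b\in(\mathbb QA\otimes U)^{(I)} .$$
By (C), $w_b\in W$.

We now have $\theta(v)=\sum_b\theta(w_b)\,b$, where $\theta(v)$ and all $\theta(w_b)$ lie in $S_H^{(I)}$. By PBW there is a left $U_H$-linear projection $\kappa:U\to U_H$. Applying it to the coefficients gives
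$$\theta(v)=\sum_b\theta(w_b)\,\kappa(b).$$
By Lemma 6(c), the right side is $\theta(v')$ for some $v'\in\mathfrak w$, and then $v-v'\in[\mathfrak k,\mathfrak k]$. This proves (a).

### Part (b)

We have $H\cap\gamma_iN=\gamma_iP$. The image of $R$ in the torsion-free group $\gamma_iN/\gamma_{i+1}N$ is $\bar r\,\mathbb ZG$. Hence conditions 1 and 2 are equivalent. Condition 2 is a special case of condition 3.

Assume $W=0$ and fix $c\ge i$. By (a) and Lemma 6(e),
$$H\cap T=\gamma_{c+1}P. \tag{3}$$

*Step 1: $d_j(r)\ne0$ in $\mathbb Q\Gamma$ for some $j\notin I$.* This step follows [K1]. Otherwise Lemma 5, applied to $T$, gives $d(r)\in d(H\cap T)\,\mathbb Q\Gamma$. By (3) and Lemma 6(a), this lies in $(\mathfrak a^c)^{(J)}$. That contradicts (A), since $c\ge i$.

*Step 2: an independent family.* The group $R$ is the normal closure in $T$ of the elements $r^g$, where $g$ runs over a transversal of $T$ in $F$. These elements, together with a basis of $H\cap T$, are linearly independent in $\operatorname{gr}_1T$.

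Indeed, applying $d_j$ to a linear relation gives $d_j(r)\beta=0$, where $\beta\in\mathbb Q\Gamma$ records the coefficients of the $r^g$. So $\beta=0$. The remaining coefficients vanish because $H\cap T$ is a free factor of $T$.

*Step 3: extending homomorphisms.* Let $v\in(H\cap T)\setminus\mathfrak V(H\cap T)$. There are a torsion-free nilpotent group $B\in\mathfrak V$, of class $t$ say, and a homomorphism $\psi:H\cap T\to B$ with $\psi(v)\ne1$.

The Malcev Lie algebra of $T/\gamma_{t+1}T$ is free nilpotent. By Step 2, the logarithms of our family are part of a free generating set. Hence $\psi$ extends to a homomorphism from $T$ to the Malcev completion $B^{\mathbb Q}$ that kills $R$.

The group $B^{\mathbb Q}$ lies in $\mathfrak V$. To see this, take a law $w$ of $B$ and elements $b_1,\dots,b_k\in B$. The function $\log w(b_1^{x_1},\dots,b_k^{x_k})$ is polynomial and vanishes on $\mathbb Z^k$, hence on $\mathbb Q^k$. Every element of $B^{\mathbb Q}$ is a rational power of an element of $B$, so $w$ is a law of $B^{\mathbb Q}$.

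The extension of $\psi$ therefore kills $R\,\mathfrak V(T)$ but not $v$. Using (3), we obtain
$$H\cap R\,\mathfrak V(\gamma_{c+1}N)\subseteq H\cap R\,\mathfrak V(T)\subseteq\mathfrak V(\gamma_{c+1}P)\subseteq H\cap\mathfrak V(\gamma_{c+1}N).$$
This is condition 3. ∎

## 5. Proof of Theorem 2, and two examples

If $r$ is conjugate modulo $\gamma_{i+1}N$ to an element of $H$, then clearly $W\ne0$. By Theorem 1, the conjugacy criterion amounts to the converse implication.

**Sufficiency.** Let $A$ be factor-closed, and let $0\ne\bar rz\in\mathcal P$ with $z\in\mathbb QG$. Then $fz\in S_H^{(I)}$, so $f_j=0$ for $j\notin I$. Write $f_j=\sum_bb\,f_{jb}$ with $f_{jb}\in\mathbb QG$. Then $f_{jb}z\in\mathbb QA$ for all $j,b$.

Fix $h\in\operatorname{supp}z$. If $f_{jb}\ne0$, then $f_{jb}=ug$ for some $u\in\mathbb QA$ and $g\in G$. Split $gz$ along the cosets $Ax$. Since $\mathbb QG$ is a domain, $u(gz)\in\mathbb QA$ forces $gz\in\mathbb QA$. Hence $gh\in A$, and $f_{jb}h\in\mathbb QA$.

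Thus $fh$ is supported on $A$, and (C) gives $\bar rh\in\mathcal P$. The group $\gamma_iP/\gamma_{i+1}P$ is a direct summand of the torsion-free group $\gamma_iN/\gamma_{i+1}N$. So a conjugate of $r$ lies in $P\gamma_{i+1}N$.

**Necessity.** Let $0\ne uz\in\mathbb QA$. After scaling we may assume $u\in\mathbb ZG$. Take $x\in P\setminus[P,P]$, and take $r\in N$ with class $\bar xu\in M$. Since $\mathbb QG$ is a domain, Lemma 5 shows that $i=1$ and $0\ne\bar xuz\in W$.

If the criterion is valid, then $\bar xu\in M_Hg$ for some $g$. So $d(x)u$ is supported on $Ag$. As $d(x)$ is nonzero and supported on $A$, the element $u$ is supported on $Ag$.

**Ordered coset spaces.** Suppose that $A\backslash G$ has an invariant order, that is, $A$ is relatively convex in the sense of [ADS]. Let $0\ne uz\in\mathbb QA$. Let $x_-\le x_+$ be the least and greatest cosets meeting $\operatorname{supp}u$, and put $x=\max\{x_+g:g\in\operatorname{supp}z\}$.

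The part of $uz$ on the coset $x$ is the product of the part of $u$ on $x_+$ and the part of $z$ on $\{g:x_+g=x\}$. This product is nonzero, so $x=A$. Similarly $\min\{x_-g:g\in\operatorname{supp}z\}=A$. For $g\in\operatorname{supp}z$ we get $A\le x_-g\le x_+g\le A$. Hence $x_-=x_+$, and $A$ is factor-closed.

In case 1, identify $A\backslash G$ with the kernel of the retraction. The group $G$ acts on it by conjugations and right translations, and these preserve a two-sided order. Case 2 is immediate.

In case 3, normalizers of isolated subgroups are isolated. So the iterated normalizers of $A$ form a finite chain ending at $G$, with torsion-free nilpotent factors. Order the cosets lexicographically along this chain.

Finally, suppose $g\notin A$ and $g^k\in A$ with $k\geq2$. Then $(1-g)(1+g+\dots+g^{k-1})=1-g^k$ shows that $A$ is not factor-closed. ∎

In both examples, $F$ is free on $y_1,\dots,y_n$ with $n\ge3$, $H=\langle y_1,\dots,y_{n-1}\rangle$, and $V=F^2[F,F]$.

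**Example 1: "orderable" cannot be replaced by "right-orderable" in the statement of [K1].** Take the verbal subgroup $N=[V,V]$. Both $[G,G]$ and $G/[G,G]$ are free abelian, so $G$ is right-orderable.

The element $g=y_1^{\,y_n^2}$ of $G$ satisfies $g^2=y_1^2\in A$. The retraction onto $A$ sends $g$ to $y_1$. But $g\ne y_1$, because $d_n([y_n^2,y_1])=(1+y_n)(y_1-1)$ is nonzero in $\mathbb Q[F/V]$. So $g\notin A$, and $A$ is not isolated. By Theorem 2 the conjugacy criterion fails, while Theorem 1 still applies.

**Example 2: Theorem 1 fails for finite $G$.** Take
$$N=V,\qquad t=y_1y_n^2,\qquad h=[y_1^2,y_2^2],\qquad r=t^2h.$$
Over $\mathbb QG$, the nonzero derivatives of $r$ are $d_1(r)=1+y_1$ and $d_n(r)=(1+y_n)(1+y_1)$. So $i=1$.

If $\bar rz\in M_H$, then $u=(1+y_1)z$ lies in $\mathbb QA$ and satisfies $(1+y_n)u=0$. Hence $u=0$, and so $W=0$.

However, $[h,t]\in R$, so $[h,y_1]\in H\cap R\gamma_3N$. Let $a,b\in M$ be the classes of $y_1^2,y_2^2$. The class of $[h,y_1]$ in $\operatorname{gr}_2N$ is $[a,b(y_1-1)]$. It is nonzero, since applying $d$ shows that $a$ and $b(y_1-1)$ are linearly independent. Thus $H\cap R\gamma_3N\ne H\cap\gamma_3N$.

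## 6. Proof of Theorem 3

If $r\in H+\gamma_{i+1}N$, the equality fails for $c=i$ and the trivial variety. So assume $r\notin H+\gamma_{i+1}N$.

Define $G,A,P$ as for groups. Let $(y_j)_{j\in J}$ be the basis of $F$, with $H$ generated by $(y_j)_{j\in I}$. Define $d$ by $w=\sum_jy_jd_j(w)$ in $U(F)$.

Subalgebras of $F$ are free, by the Shirshov–Witt theorem. The sequence $0\to N/[N,N]\to U(G)^{(J)}\to U(G)$ is exact, and $U(G)$ is free over $U(A)$. Hence $M_H=P/[P,P]$ embeds in $M=N/[N,N]$, and the two equalities of Lemma 5 hold with enveloping algebras in place of group algebras.

Put $T=R+\gamma_{c+1}N$, $\Gamma=F/T$ and $L=\operatorname{gr}(N/T)$. Filter $U(\Gamma)$ by the powers of $\mathfrak a=\ker(U(\Gamma)\to U(G))$. By PBW, the associated graded ring is the domain $S=U(G\ltimes L)$. Put $S_H=U(A\ltimes L_H)$, and define $\theta$ as before.

Parts (a), (c), (d) and (e) of Lemma 6 hold with the same proofs, using $d([w,x])=d(w)x-d(x)w$ in place of (1). So does assertion (A). Put $f=\theta(\bar r)$.

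Suppose that $\mathfrak k$ is nonzero in some weight at most $c$. Take a nonzero homogeneous $v\in\mathfrak k$ of least weight. Then $v\notin[\mathfrak k,\mathfrak k]$, so for some $\alpha\in S$,
$$0\ne\theta(v)=f\alpha\in S_H^{(I)} .$$

For any Lie algebras $E'\le E$, filter $U(E)$ increasingly by giving $E'$ degree $0$ and $E$ degree $1$. The associated graded ring is $U(E'\ltimes E/E')$, with $E/E'$ abelian, and this is a domain. So if a nonzero product lies in $U(E')$, both factors do.

Taking $E'=A\ltimes L_H$ and $E=G\ltimes L$, we get $f\in S_H^{(I)}=U(A)^{(I)}\otimes U_H$. By Lemma 5, $\bar r\in M_H^{\otimes i}$. Thus $\bar r$ is fixed by the retraction $\mathcal N\to\mathcal P$ induced by a projection $M\to M_H$. This gives $r\in H+\gamma_{i+1}N$, a contradiction. Hence $H\cap T=\gamma_{c+1}P$.

As in Step 1 of Section 4, $d_j(r)\ne0$ in the domain $U(\Gamma)$ for some $j\notin I$. Let $b$ run over the PBW monomials in a basis of a linear complement of $T$ in $F$. Since $U(F)=\bigoplus_b bU(T)$, the elements $r\circ b$ generate $R$ as an ideal of $T$. As in Step 2, they and a free basis of $H\cap T$ are linearly independent modulo $[T,T]$.

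This family is therefore part of a free generating set of each $T/\gamma_{t+1}T$. So every homomorphism from $H\cap T$ to a nilpotent algebra extends to a homomorphism on $T$ that kills $R$. Consequently
$$H\cap(R+\mathfrak V(T))\subseteq\mathfrak V(H\cap T)=\mathfrak V(\gamma_{c+1}P),$$
and the theorem follows. ∎

## 7. Proof of Theorem 4

We use three classical facts.

* The powers of $\Delta_X$ intersect in zero when $X$ is torsion-free nilpotent (Jennings, Hartley; see [Pa, Ch. VI]).
* A group algebra of a soluble group that is a domain is an Ore domain (Tamari).
* Hughes's theorem [Hu]. Let $D*\Pi$ be a crossed product of a division ring with a locally indicable group, for instance an orderable one. Call a division ring containing and generated by $D*\Pi$ *Hughes-free* if, for each finitely generated subgroup $\Pi_1\rtimes\langle t\rangle$ of $\Pi$ with $t\ne1$, the powers of $t$ are linearly independent over the division subring generated by $D*\Pi_1$. Then any two Hughes-free division rings are isomorphic over $D*\Pi$.

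**Choice of $I$.** Put $T_0=N$. Let $T_k$ be the subgroup $T$ of Section 2 formed from $T_{k-1}$ with $c=m_k$, and define $\Gamma_k,\mathfrak a_k,Y_k$ accordingly, with $\Gamma_0=G$. All $\Gamma_k$ are right-orderable. The powers of $\mathfrak a_k$ intersect in zero and the graded ring is a domain. So the $\mathfrak a_k$-adic order $\nu_k$ is a valuation on $\mathbb Q\Gamma_k$.

The *leading set* of a nonzero $w\in Y_k$ is the set of $j$ for which $\nu_k(w_j)$ is least. Choose $I\subseteq J$ maximal among the sets that contain no leading set, for any $k\ge1$. The empty set is one such set.

**(F) holds for $I$.** Suppose that at stage $k$ the kernel $\mathfrak k$ were nonzero in some weight at most $m_k$. By Lemma 6(c) and (d), a nonzero element of least weight would give a leading set inside $I$. So Lemma 6(e) applies at every stage.

By induction, $N_{k1}\le T_{k-1}$ and $H\cap T_{k-1}\le N_{k1}$. Therefore
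$$H\cap RN_{kl}\le H\cap R\gamma_lT_{k-1}=\gamma_l(H\cap T_{k-1})\le N_{kl},$$
which is (F).

**Division rings.** Put $\Pi=G/G_0$, fix a two-sided order on it, and lift its elements to $F$. The group $E_k=\ker(\Gamma_k\to\Pi)$ is soluble and right-orderable, so $\mathbb QE_k$ has a division ring of fractions $D_k$. Let $\mathcal D_k$ be the division subring generated by $\mathbb Q\Gamma_k$ in the Malcev–Neumann ring $D_k((\Pi))$.

Fix $k\ge1$. The valuation $\nu=\nu_k$ is invariant under conjugation by $\Gamma_k$. It extends from $\mathbb QE_k$ to $D_k$, and then to the completion $\widehat D_k$. The residue division ring $\bar D$ contains $\mathbb QE_{k-1}$, and hence $D_{k-1}$.

Let $\mathcal M$ consist of the series $\sum_{q\in\Pi}qx_q$ over $\widehat D_k$ such that the values $\nu(x_q)$ are bounded below and every set $\{q:\nu(x_q)\le t\}$ is well ordered. Each coefficient of a product has only finitely many terms below a given valuation. So $\mathcal M$ is a ring, and it is complete for $\nu=\min_q\nu(x_q)$. This function extends $\nu_k$ on $\mathbb Q\Gamma_k$.

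The residue ring of $\mathcal M$ is the division ring $\bar D((\Pi))$, which contains $\mathcal D_{k-1}$. By geometric series, elements of value $0$ are invertible. Every nonzero element can be scaled to value $0$, so $\mathcal M$ is a valued division ring.

In both $\mathcal M$ and $D_k((\Pi))$, the series supported on a subgroup of $\Pi$ form a division subring, and representatives of distinct cosets are independent over it. So $D_k*\Pi$ generates a Hughes-free division ring in each. By Hughes's theorem, $\mathcal D_k$ embeds in $\mathcal M$ over $\mathbb Q\Gamma_k$.

**Counting.** Let $I'=J\setminus I$. By maximality of $I$, for each $j\in I'$ there are $k(j)$ and $w^{(j)}\in Y_{k(j)}$ whose leading set meets $I'$ exactly in $j$. Lift $w^{(j)}$ to $\sum_qd(r_q)\mathbb QF$.

Let $Z$ be the $I'\times I'$ matrix whose $j$th column is this lift restricted to $I'$. Then $Z$ is a product of an $|I'|\times m$ matrix and an $m\times|I'|$ matrix over $\mathbb QF$.

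Let $Z_k$ be the principal submatrix on $\{j:k(j)\le k\}$. We show by induction that $Z_k$ is invertible over $\mathcal D_k$, starting from the empty matrix $Z_0$.

Over $\mathcal M$, multiply each column with $k(j)=k$ on the right by the inverse of its diagonal entry. All entries now have nonnegative value. The residue matrix is block triangular, with diagonal blocks $Z_{k-1}$ over $\mathcal D_{k-1}$ and an identity matrix. So the residue matrix is invertible. Hence $Z_k$ is invertible over $\mathcal M$, and therefore over $\mathcal D_k$.

For large $k$ we have $Z_k=Z$. Comparing ranks over $\mathcal D_k$ gives $|I'|\le m$. ∎

## References

* [ADS] Y. Antolín, W. Dicks, Z. Šunić, *Left relatively convex subgroups*, arXiv:1503.01736.
* [D] N. I. Dubrovin, *Invertibility of the group ring of a right-ordered group over a division ring*, Mat. Zametki 42 (1987).
* [Gr] K. W. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. (3) 7 (1957), 29–62.
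* [HS] P. Hilton, U. Stammbach, *A Course in Homological Algebra*, Springer.
* [Hu] I. Hughes, *Division rings of fractions for group rings*, Comm. Pure Appl. Math. 23 (1970), 181–188.
* [K1] A. F. Krasnikov, *The theorems on freedom for relatively free Lie algebras and groups with a single relation*, arXiv:2101.05648.
* [K2] A. F. Krasnikov, *The theorems on freedom for relatively free groups with a relations*, arXiv:2112.07937.
* [K3] A. F. Krasnikov, *The theorems on freedom for free products with a relations*, arXiv:2205.00402.
* [K4] A. F. Krasnikov, *The theorems on freedom for relatively free Lie algebras with a relations*, arXiv:2201.12966.
* [K5] A. F. Krasnikov, *The theorems on freedom for free sums of Lie algebras with a relations*, arXiv:2210.11849.
* [K6] A. F. Krasnikov, *On pro-$p$-groups with a single defining relator*, arXiv:2308.14226.
* [Ko] Yu. A. Kolmakov, *The Freiheitssatz for groups with one defining relation in a variety of polynilpotent groups*, Sibirsk. Mat. Zh. 27:4 (1986), 67–83.
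* [Li] H. Li, *Lifting Ore sets of Noetherian filtered rings and applications*, J. Algebra 179 (1996).
* [Pa] I. B. S. Passi, *Group Rings and Their Augmentation Ideals*, Lecture Notes in Math. 715, Springer, 1979.
* [Q] D. Quillen, *On the associated graded ring of a group ring*, J. Algebra 10 (1968), 411–418.
* [R1] N. S. Romanovskii, *A freedom theorem for groups with one defining relation in the varieties of solvable and nilpotent groups of given lengths*, Mat. Sb. 89 (1972), 93–99.
* [R2] N. S. Romanovskii, *Free subgroups of finitely presented groups*, Algebra i Logika 16 (1977), 88–97.
* [Sh] A. L. Shmel'kin, *Free polynilpotent groups*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 91–122.
* [Y] G. G. Yabanzhi, *A theorem on freeness for one-relator groups in the variety $\mathfrak N_c\mathfrak A$*, Sibirsk. Mat. Zh. 21:2 (1980), 215–222.
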